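\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\JJ}{\mathcal J}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\begin{document}

\title{On Galois representations with large image over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

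\begin{abstract}
Let $R$ be a complete Noetherian local ring with finite residue field of characteristic $p$, whose maximal ideal is generated by $e$ elements. For every $p\geq 5$ and every $m\geq e+2$, we construct a continuous representation $\rho:G_\Q\to\GL_m(R)$, unramified outside $\{p,\infty\}$, whose image contains an open subgroup of $\SL_m(R)$. For regular primes and regular rings of dimension at least $2$, this bound is optimal among residually triangular representations. A larger linear bound is enough for all primes, and for noncommutative rings. Over a discrete valuation ring, of any characteristic, all $p$ and all $m\geq2$ are allowed.
\end{abstract}

\subjclass[2020]{11F80, 11R32, 20E18, 20H25}
\keywords{Galois representations, restricted ramification, linear groups over local rings, Jordan pairs}

\maketitle

Let $p$ be a prime number, and let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $S=\{p,\infty\}$. How large can the image of a linear representation of $G_S$ be? Greenberg \cite{Greenberg} obtained open subgroups of $\GL_m(\Z_p)$ for regular primes $p\geq 1+4[m/2]$, from the freeness of the pro-$p$ Galois group attached to $\Q(\zeta_p)$. Other groups and some irregular primes were reached by Cornut and J.~Ray \cite{CR}, A.~Ray \cite{Ray1} and Tang \cite{Tang}, for $p$ large with respect to the group. Katz \cite{Katz} gave motivic examples, with more ramification.

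\medskip

Maire \cite{Maire} removed the bound on $m$. For every odd $p$ and every $m$ he found a representation $G_\Q\to\GL_m(\Z_p)$ with open image, unramified outside $\{p,\infty\}$ if $p\equiv3\bmod 4$, and outside $\{2,p,\infty\}$ otherwise. Lim and Maire \cite{LM} prescribed in addition the signature of complex conjugation. The auxiliary prime $2$ was removed by A.~Ray, first under a weak form of Vandiver's conjecture \cite{Ray2}, and recently for all odd $p$, in a work \cite{Ray3} which also covers many split reductive groups.

\medskip

The theorems just quoted concern the coefficient ring $\Z_p$. It is natural to ask for the same conclusion over $\F_q[[T]]$, over $\Z_p[[T_1,\dots,T_n]]$, or over any ring arising in deformation theory. For suitable primes, two-dimensional examples over power series rings go back to Mazur, Wiles and Boston \cite{MW}, \cite{Mazur}. Greenberg's argument also applies to such rings, provided that $p$ is regular and large with respect to $m$ and $n$. In this work we treat every prime and every ring (Theorems \ref{t:sharp}, \ref{t:all} and \ref{t:dvr}).

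\begin{Theorem}\label{A}
Let $R$ be a complete Noetherian local ring with finite residue field $k$ of characteristic $p$, whose maximal ideal is generated by $e$ elements. Let $m\geq2$, and suppose that one of the following holds:
\begin{itemize}
\item[$(i)$] $p\geq5$ and $m\geq e+2$;
\item[$(ii)$] $m\geq 16\,(e\,[k:\F_p]+5)$;
\item[$(iii)$] $e\leq1$.
\end{itemize}
Then there is a continuous representation $\rho:G_\Q\to\GL_m(R)$, unramified outside $\{p,\infty\}$, whose image contains an open subgroup of $\SL_m(R)$.
\end{Theorem}

\begin{Remark}
The determinant of $\rho$ factors through $\Z_p^\times$, so in general one cannot replace $\SL_m$ by $\GL_m$. For $R=\Z_p$ one can (Remark \ref{r:Zp}). Thus the case $R=\Z_p$ contains Maire's theorem and Ray's removal of the prime $2$, and extends them to $p=2$.
\end{Remark}

Let $\omega$ be the mod $p$ cyclotomic character. Our representations are residually triangular, with diagonal characters $1$ and $\omega$. In this setting the bound in $(i)$ cannot be improved for any regular ring of dimension at least $2$ (\S\ref{s:opt}).

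\begin{Theorem}\label{B}
Let $p$ be odd, let $R$ be as above with $\dim R\geq2$, and let $m\geq2$. Let $\rho:G_S\to\GL_m(R)$ be a continuous representation whose image contains an open subgroup of $\SL_m(R)$, and whose reduction $\bar\rho$ is triangularizable. Suppose that $p$ is regular, or that the diagonal characters of $\bar\rho$ belong to $\{1,\omega\}$. Then $m\geq\dim R+2$.
\end{Theorem}

\begin{Example}
Take $p\geq5$, $m\geq4$ and $R=\Z_p[[T_1,\dots,T_{m-3}]]$. Theorem \ref{A} gives a family of representations of $G_S$ with $m-3$ parameters and no exceptional member: the images of all its specializations at points of $(p\Z_p)^{m-3}$ contain one and the same open subgroup of $\SL_m(\Z_p)$. If $p$ is regular, Theorem \ref{B} forbids a residually triangular representation as in Theorem \ref{A} with one more variable.
\end{Example}

Case $(ii)$ needs no commutativity. It applies for instance to the Iwasawa algebra of any finitely generated pro-$p$ group, including a free one (Theorem \ref{t:all}).

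\begin{Theorem}\label{C}
Let $A$ be a local profinite $\Z_p$-algebra, not necessarily commutative, with maximal ideal $J$. Suppose that $A/J^2$ is finite, and put $d=\dim_{\F_p}J/J^2$. For every $m\geq16(d+5)$ there is a continuous representation $G_S\to\GL_m(A)$ whose image contains the elementary matrices $1+sE_{ij}$ for all $i\neq j$ and all $s\in J^{8m}$.
\end{Theorem}

Let us outline the method. As in \cite{Maire} we solve a tower of embedding problems, and as in \cite{Ray1} we choose residual characters which avoid the class group. With only two of them, $1$ and $\omega$, the obstructions vanish for every $p$. The price is that only three generators are available (two if $p\leq3$), and they must generate a large subgroup of a group which is usually not $p$-adic analytic. For $p\geq5$ we replace the Lie algebra by a Jordan pair \cite{Loos} formed by unipotent elements of the image. We prove that it is open by means of a device from the theory of polynomial identities, due to Razmyslov \cite{Razmyslov}: alternating expressions absorb traces. Theorem \ref{C} rests on a linear version of the wreath product argument by which B.~H. and H.~Neumann \cite{NN} embed a countable group in a group with two generators. For discrete valuation rings we use a theorem of Pink \cite{Pink}.

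\medskip

Two questions are left open. We do not know the best bound on $m$ for $p=2,3$. And Theorem \ref{B} says nothing about representations which are not residually triangular; the examples of \cite{MW} show that these can do better for particular pairs $(p,m)$.

\medskip

There are four sections. Section 1 gathers the arithmetic facts, and Section 2 the tools on linear groups. The lifting theorem is proved in Section 3, and the results stated above are deduced in Section 4.

\medskip

\noindent{\bf Notations.}

$\bullet$ The letter $A$ denotes a ring as in Theorem \ref{C}, and $J^n$ is the closure of the $n$th power of its maximal ideal. The $J^n$ are open and form a basis of neighbourhoods of $0$. We write $R$ for a ring as in Theorem \ref{A}, with maximal ideal $J$ and residue field $k$.

$\bullet$ Representations and cocycles are continuous. We write $\F_p(i)$ for the line on which $G_S$ acts through $\omega^i$, and $M^-$ for the $(-1)$-eigenspace of a complex conjugation on $M$. We identify $\F_p^\times$ with $\mu_{p-1}\subset\Z_p^\times$.

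\section{Restricted ramification: the arithmetic input}

\subsection{Odd primes}

\begin{prop}\label{p:coh}
Suppose that $p$ is odd.
\begin{itemize}
\item[$(i)$] For a finite $k[G_S]$-module $M$, the space of $1$-cocycles satisfies
$$\dim Z^1(G_S,M)=\dim M+\dim M^-+\dim H^2(G_S,M).$$
In particular $H^1(G_S,\F_p(i))\neq0$ for $i\in\{0,1,-1\}$.
\item[$(ii)$] One has $H^2(G_S,\F_p(i))=0$ for $i\in\{0,1,-1\}$, and for all $i$ if $p$ is regular.
\end{itemize}
\end{prop}

\begin{proof}
Point $(i)$ is Tate's global Euler characteristic formula \cite[Chapter VIII, \S7]{NSW}.

For $(ii)$, put $K=\Q(\zeta_p)$, and let $Cl_j$ be the $\omega^j$-eigenspace of $Cl(K)/p$. The field $K$ is totally imaginary and has a single prime above $p$, which is principal. Hence Kummer theory gives $H^2(G_{K,S},\mu_p)\simeq Cl(K)/p$ (see \cite[Chapter VIII, \S3]{NSW}). By twisting and taking invariants we get $H^2(G_S,\F_p(i))\simeq Cl_{1-i}$. This settles the regular primes, among them $p=3$.

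Let $p\geq5$. One has $Cl_0=Cl_1=0$ \cite[Proposition 6.16]{Wa}. Since the second Bernoulli number is $1/6$, Herbrand's theorem \cite[Theorem 6.17]{Wa} gives $Cl_{p-2}=0$. The reflection inequality $\dim Cl_2\leq\dim Cl_{p-2}$ \cite[Theorem 10.9]{Wa} then gives $Cl_2=0$.
\end{proof}

\subsection{The prime $2$}

\begin{theo}[\cite{Mark}; see also {\cite[Chapter 11]{Koch}}]\label{t:two}
For $S=\{2,\infty\}$, the maximal pro-$2$ quotient of $G_S$ is the free pro-$2$ product of $\Z_2$ and $\Z/2$.
\end{theo}

\section{Linear groups and Jordan pairs}

\subsection{Large subgroups}

\begin{defi}
A closed subgroup $G$ of $\GL_m(A)$ is \emph{large} if, for some $n\geq1$, it contains $1+J^nE_{ij}$ for all $i\neq j$.
\end{defi}

Largeness passes to the quotients of $A$.

\begin{lemm}\label{l:large}
$(i)$ Partition $\{1,\dots,m\}$ into at least two blocks. If a closed subgroup $G\subset\GL_m(A)$ contains $1+J^nE_{ij}$ whenever $i$ and $j$ lie in different blocks, then it contains $1+J^{2n}E_{ij}$ for all $i\neq j$.

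$(ii)$ A closed subgroup of $\GL_m(R)$ is large if and only if it contains an open subgroup of $\SL_m(R)$.
\end{lemm}

\begin{proof}
For $(i)$, use $[1+sE_{il},1+s'E_{lj}]=1+ss'E_{ij}$ with $l$ in another block.

For $(ii)$, suppose that $G$ contains all the $1+J^nE_{ij}$. For $s,s'\in J^n$ and $w=1+ss'$,
$$\begin{pmatrix}1&s\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s'&1\end{pmatrix}
=\begin{pmatrix}1&0\\s'/w&1\end{pmatrix}\begin{pmatrix}w&0\\0&w^{-1}\end{pmatrix}\begin{pmatrix}1&s/w\\0&1\end{pmatrix}.$$
These elements $w$ generate $1+J^{2n}$ topologically. So $G$ contains the diagonal matrices of $\SL_m(R)$ congruent to $1$ mod $J^{2n}$, and by Gaussian elimination it contains the whole congruence subgroup of level $J^{2n}$. The converse is clear.
\end{proof}

Over local fields we will use the following case of the main theorem of \cite{Pink}. Pink's statement involves an isogeny with nonzero derivative, which is an isomorphism for adjoint groups of type $A$.

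\begin{theo}[{\cite[Theorem 0.2]{Pink}}]\label{t:pink}
Let $F$ be a non-archimedean local field, and let $G$ be a compact Zariski dense subgroup of $\PGL_m(F)$. There exist a closed subfield $F_0\subset F$ of finite index and an $F_0$-form $\mathbf H$ of $\PGL_m$, such that $G\subset\mathbf H(F_0)$ and such that the closure of $[G,G]$ is the image of an open subgroup of $\widetilde{\mathbf H}(F_0)$. Here $\widetilde{\mathbf H}$ is the simply connected cover of $\mathbf H$.
\end{theo}

\subsection{Admissible triples}

Write $m=a+b$ with $a,b\geq1$. For $B\in M_{a,b}(A)$, $C\in M_{b,a}(A)$ and $\lambda\in\Z_p^\times$, put
$$u(B)=\begin{pmatrix}1_a&B\\0&1_b\end{pmatrix},\quad
l(C)=\begin{pmatrix}1_a&0\\C&1_b\end{pmatrix},\quad
\delta(\lambda)=\begin{pmatrix}\lambda1_a&0\\0&1_b\end{pmatrix},\quad\sigma=\delta(-1).$$

\begin{defi}
Let $\gamma=\diag(\gamma_+,\gamma_-)\in\GL_a(A)\times\GL_b(A)$. The triple $(\gamma,B,C)$ is \emph{admissible} if, for some ordering of the canonical basis, $\gamma$, $u(B)$ and $l(C)$ are upper unitriangular mod $J$. The closed group $H$ generated by these three matrices is the \emph{group of the triple}.
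\end{defi}

Let $\JJ$ be the set of matrices which are strictly upper triangular mod $J$ for this ordering. Then $\JJ^m\subset M_m(J)\subset\JJ$, and $H$ is contained in the pro-$p$ group $1+\JJ$.

\subsection{Jordan pairs}

In this subsection $p$ is odd and the ring $R$ is commutative. Put $M=M_{a,b}(R)$, $M'=M_{b,a}(R)$, and $\{x,y,z\}=xyz+zyx$.

\begin{defi}
A \emph{Jordan pair} is a pair of closed additive subgroups $P\subset M$, $Q\subset M'$ such that $\{P,Q,P\}\subset P$ and $\{Q,P,Q\}\subset Q$.
\end{defi}

We stress that $P$ and $Q$ are not assumed to be $R$-modules.

\begin{prop}\label{p:jordan}
Let $H$ be the group of an admissible triple. Then $P=u^{-1}(H)$ and $Q=l^{-1}(H)$ form a Jordan pair. Moreover $\gamma_+P\gamma_-^{-1}=P$ and $\gamma_-^{-1}Q\gamma_+=Q$.
\end{prop}

\begin{proof}
The last assertion comes from conjugation by $\gamma$. By symmetry and polarization, it remains to see that $xyx\in P$ for $x\in P$ and $y\in Q$.

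Let $\mathcal O\subset M_2(\Z_p[[X]])$ be the ring of matrices which are upper triangular mod $X$. Since $H\subset1+\JJ$, the matrices $xy$ and $yx$ are topologically nilpotent, and
$$\begin{pmatrix}g_1&g_2\\Xg_3&g_4\end{pmatrix}\longmapsto
\begin{pmatrix}g_1(xy)&g_2(xy)\,x\\y\,g_3(xy)&g_4(yx)\end{pmatrix}$$
is a continuous ring homomorphism $\mathcal O\to M_m(R)$. It sends $1+E_{12}$, $1+XE_{21}$ and $1+XE_{12}$ to $u(x)$, $l(y)$ and $u(xyx)$.

Put $\Pi=E_{12}+XE_{21}$, $\Sigma_n=\SL_2(\Z_p[[X]])\cap(1+\Pi^n\mathcal O)$ and $h=E_{11}-E_{22}$. By taking leading terms, $\Sigma_n/\Sigma_{n+1}$ embeds in $\Z_pX^jE_{12}\oplus\Z_pX^{j+1}E_{21}$ if $n=2j+1$, and in $\Z_pX^jh$ if $n=2j$. Commutators induce the Lie brackets
$$[X^jE_{12},XE_{21}]=X^{j+1}h,\quad[X^jh,E_{12}]=2X^jE_{12},\quad[X^jh,XE_{21}]=-2X^{j+1}E_{21}.$$
As $p$ is odd, $1+E_{12}$ and $1+XE_{21}$ generate $\Sigma_1$ topologically. Since $1+XE_{12}\in\Sigma_1$, we get $u(xyx)\in H$.
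\end{proof}

The next lemma converts Jordan products into associative ones.

\begin{lemm}\label{l:words}
Let $(P,Q)$ be a Jordan pair, and let $D\in M_b(R)$ satisfy $PD\subset P$ and $DQ\subset Q$. Let $B\in P$ and $C\in Q$. Then $Bw\in P$ and $wC\in Q$ for every word $w$ in $D$ and $K=CB$.
\end{lemm}

\begin{proof}
We argue by induction on the number $n$ of letters $K$ in $w$, the case $n=0$ being clear. Suppose that $w=w_1DKw_2$. The elements $x=Bw_1$ and $z=Bw_2$ lie in $P$, hence so does
$$\{x,DC,z\}-\{x,C,zD\}=Bw_1DKw_2-Bw_1Kw_2D.$$
Thus, modulo $P$, all the letters $D$ can be moved to the right end: $Bw\equiv BK^nD^j$ for some $j$. Finally $2BK^n=\{BK^{n-1},C,B\}\in P$. The statement for $Q$ follows by transposition.
\end{proof}

By a \emph{point} we mean a ring homomorphism from $R$ to an algebraically closed field $\Omega$, whose kernel is not $J$. A subset of a finite free $R$-module is \emph{spanning} if it spans the fibre at every point. Equivalently, the $R$-submodule it generates is open.

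For a Jordan pair $(P,Q)$, let $\mathcal E$ be the ring of $R$-linear endomorphisms of $M$ which preserve $P$. It contains the operators $L(x,y)=\{x,y,\cdot\}$ for $x\in P$, $y\in Q$. The \emph{trace ring} $\TT$ of the pair is the closed subring of $R$ generated by the traces of the elements of $\mathcal E$. Note that for $i\neq j$, $s,s'\in R$ and $z\in M$,
\begin{equation}\label{e:L}
L(sE_{i1},s'E_{1j})\,z=ss'E_{ij}z,\qquad L(sE_{1j},s'E_{i1})\,z=ss'zE_{ij}.
\end{equation}

\begin{prop}\label{p:trace}
Suppose $a,b\geq2$. Let $(P,Q)$ be a Jordan pair such that $P$ and $Q$ are spanning and $\TT$ is open in $R$. Then $P$ and $Q$ are open.
\end{prop}

\begin{proof}
Put $n=ab$. For $\alpha_i\in\mathcal E$, $x_i\in P$ and $y_i\in Q$, consider the element of $P$
$$\Theta=\sum_{\pi\in\mathfrak S_n}\mathrm{sgn}(\pi)\,\alpha_0L(x_{\pi(1)},y_1)\alpha_1\cdots L(x_{\pi(n)},y_n)\alpha_n\,x_0.$$
This expression is $R$-linear in each argument, and alternating in $x_1,\dots,x_n$. Since $M$ is free of rank $n$, for $\alpha\in\mathcal E$ one has
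$$\tr(\alpha)\,\Theta(x_1,\dots,x_n)=\sum_{i=1}^n\Theta(x_1,\dots,\alpha x_i,\dots,x_n).$$
Hence the closed subgroup $P^\flat\subset P$ generated by all the $\Theta$ is a $\TT$-module.

Let us show that $P^\flat$ is spanning. Fix a point $R\to\Omega$. The operators \eqref{e:L} generate the algebra $\mathrm{End}(M\otimes\Omega)$, so $\mathcal E$ spans this algebra. By multilinearity, the span of $P^\flat$ contains the values of $\Theta$ at arbitrary arguments over $\Omega$. Take $\alpha_i:z\mapsto\mu_i(z)w_i$, where $\mu_i$ is a linear form and $w_i\in M\otimes\Omega$. Then
$$\Theta=\mu_n(x_0)\,\det\big(\mu_{i-1}(\{x_j,y_i,w_i\})\big)_{1\leq i,j\leq n}\;w_0.$$
The linear forms $x\mapsto\mu(\{x,y,w\})$ have no common zero $x\neq0$, because $\{x,y,x\}=2xyx$ is nonzero for some $y$. So $n$ of them are independent, and the scalar in front of $w_0$ can be made nonzero. As $w_0$ is arbitrary, $P^\flat$ is spanning.

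Now choose $j$ with $J^j\subset\TT$ and $J^jM\subset RP^\flat$. Then $P\supset J^jP^\flat\supset J^{2j}M$. Finally $Q$ contains the additive group generated by $\{Q,J^{2j}M,Q\}$. This is a spanning $R$-submodule of $M'$, so it is open.
\end{proof}

\section{Lifting admissible triples}

We return to an arbitrary prime $p$ and an arbitrary ring $A$. Put $\Delta=\delta(\mu_{p-1})$, and identify it with $\mathrm{Gal}(\Q(\zeta_p)/\Q)$ through $\omega$.

\subsection{The embedding problems}

\begin{prop}\label{p:embed}
Suppose that $p$ is odd. Let $H\subset1+\JJ$ be a finitely generated closed subgroup normalized by $\Delta$. Suppose that no character of $\Delta$ occurs twice in the Frattini quotient $H/\Phi(H)$. Then $H\rtimes\Delta$ is a quotient of $G_S$, compatibly with $\omega$.
\end{prop}

\begin{proof}
Put $H_n=\Phi(H)\cap(1+\JJ^n)$ for $n\geq1$. These are open normal subgroups of $H\rtimes\Delta$ with trivial intersection. The group $\JJ^n/\JJ^{n+1}$ is killed by $p$, the group $H$ acts trivially on it by conjugation, and $\Delta$ acts through the characters $1,\omega,\omega^{-1}$, as it does on $M_m(A)$. Hence $H/H_1$ and all the $H_n/H_{n+1}$ are sums of copies of $\F_p(i)$ with $i\in\{0,1,-1\}$.

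For each summand $\F_p(i)$ of $H/H_1$, Proposition \ref{p:coh} provides a cocycle $z_i$ with nonzero class. Its restriction to $\ker\omega$ is nonzero, since the index of $\ker\omega$ is prime to $p$. The summands being pairwise non-isomorphic, the homomorphism $\rho_1=(\sum z_i,\omega):G_S\to(H/H_1)\rtimes\Delta$ is surjective.

Suppose that $\rho_1$ has been lifted to $\rho_n:G_S\to(H/H_n)\rtimes\Delta$. The obstruction to lifting $\rho_n$ to $(H/H_{n+1})\rtimes\Delta$ lies in $H^2(G_S,H_n/H_{n+1})$ \cite[Proposition 3.5.9]{NSW}, and this group is zero by Proposition \ref{p:coh}. In the limit we get $\rho:G_S\to H\rtimes\Delta$. The subgroup $\rho(\ker\omega)$ of $H$ maps onto $H/\Phi(H)$, so it equals $H$.
\end{proof}

\subsection{The lifting theorem}

\begin{theo}\label{t:lift}
Let $(\gamma,B,C)$ be an admissible triple over $A$, with group $H$.
\begin{itemize}
\item[$(i)$] If $p\geq5$, there is a representation $G_S\to\GL_m(A)$ whose image contains $H$.
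\item[$(ii)$] Let $p$ be any prime, and let $h\in H$ satisfy $(\sigma h)^2=1$. Then there is a representation $G_S\to\GL_m(A)$ whose image contains $\gamma$ and $\sigma h$.
\end{itemize}
These representations are residually triangular, with diagonal characters in $\{1,\omega\}$.
\end{theo}

\begin{proof}
Conjugation by $\delta(\lambda)$ fixes $\gamma$, and raises $u(B)$ and $l(C)$ to the powers $\lambda$ and $\lambda^{-1}$. For $p\geq5$ the characters $1,\omega,\omega^{-1}$ are distinct, so Proposition \ref{p:embed} applies to $H$. This gives $(i)$, and also $(ii)$ since $\sigma\in\Delta$.

For $p=3$ one has $\Delta=\langle\sigma\rangle$ and $\sigma h\sigma=h^{-1}$. We apply Proposition \ref{p:embed} to the closed group generated by $\gamma$ and $h$.

For $p=2$ both $\gamma$ and $\sigma h$ lie in the pro-$2$ group $1+\JJ$, and we apply Theorem \ref{t:two}.
\end{proof}

\section{Applications}

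It remains to write down admissible triples which generate large groups.

\subsection{The bound $m\geq e+2$}

Let $p\geq5$, $a=2$ and $b=m-2\geq2$. In this subsection $R$ is regular of dimension $b$. Put $r=b-1$ and write $J=(t,T_1,\dots,T_r)$.

\smallskip

$\bullet$ Let $\theta\in R$ be the Teichm\"uller lift of a generator of $k^\times$, and put $W=\Z_p[\theta]$. The residue of $\theta^2$ lies in no proper subfield of $k$, so $W=\Z_p[\theta^2]=\Z_p[\theta^{-2}]$. Put $\zeta=(1-\theta)/(1+\theta)$. Since $|k|\geq5$, the elements $\zeta$ and $1\pm\zeta$ are units. One has $\theta=(1-\zeta)/(1+\zeta)$.

$\bullet$ Put $\nu=0$ if $p\nmid b$, and $\nu=2$ otherwise. Then $b+2\nu$ and $1\pm\nu$ are prime to $p$.

$\bullet$ Let $\varepsilon_1,\varepsilon_2$ and $f_1,\dots,f_b$ be the canonical column bases of $R^2$ and $R^b$. A star denotes the corresponding row. Define a column $\xi=(\xi_i)$ and a row $\eta=(\eta_i)$, of length $b$, by
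$$\xi={}^t(T_1,T_2,\dots,T_r,\,T_1+\theta t),\qquad\eta=(t,\,\zeta T_2,\dots,\zeta T_r,\,\zeta T_1).$$

$\bullet$ Finally put $D=\nu t\,f_1f_1^*+\sum_{i=1}^{r}f_if_{i+1}^*$, and
$$B=\varepsilon_1f_1^*+\varepsilon_2\eta,\qquad C=\xi\varepsilon_1^*+f_b\varepsilon_2^*,\qquad\gamma_+=\diag(1+t,1),\qquad\gamma_-=(1+D)^{-1}.$$

The triple $(\gamma,B,C)$ is admissible for the ordering $\varepsilon_1,f_1,\dots,f_b,\varepsilon_2$. Let $(P,Q)$ be the Jordan pair given by Proposition \ref{p:jordan}. We study it first modulo $t$, then away from $t=0$.

\begin{lemm}\label{l:modt}
The images of $P$ and $Q$ in $M/tM$ and $M'/tM'$ are open.
\end{lemm}

\begin{proof}
In this proof we work over $R/tR$. Then $\gamma_+=1$ and $D$ is a nilpotent Jordan block. Let $\NN$ be the closed $\Z_p$-algebra generated by $D$ and $K=CB=\xi f_1^*+f_b\eta$. By Lemma \ref{l:words}, the images of $P$ and $Q$ contain $B\NN$ and $\NN C$. These two groups form a Jordan pair, for which we check the hypotheses of Proposition \ref{p:trace}.

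$\bullet$ Fix a point; the $T_i$ do not all vanish there. The proper nonzero $D$-stable subspaces of $\Omega^b$ are the $\langle f_1,\dots,f_j\rangle$ with $1\leq j\leq r$. One has $Kf_1=\xi$, and $Kf_i=\zeta T_if_b$ for $2\leq i\leq r$. If $\langle f_1,\dots,f_j\rangle$ were $K$-stable, the first formula would give $T_{j+1}=\dots=T_r=T_1=0$, and the second one $T_2=\dots=T_j=0$. This is impossible, so $\NN$ spans $M_b(\Omega)$ by Burnside's theorem. Moreover $B$ and $C$ have rank $2$ at the point. Hence $B\NN$ and $\NN C$ are spanning.

$\bullet$ Right multiplication by $Y\in\NN$ preserves $B\NN$ and has trace $2\tr(Y)$. So the trace ring $\TT$ contains $\tr(\NN)$. Let $\tau$ be the involution of $\{1,\dots,r\}$ given by $\tau(1)=1$ and $\tau(i)=r+2-i$ for $i\geq2$. For $1\leq i\leq r$,
$$BD^{i-1}C=\begin{pmatrix}\xi_i&0\\ *&\eta_{b+1-i}\end{pmatrix}=\begin{pmatrix}T_i&0\\ *&\zeta T_{\tau(i)}\end{pmatrix}.$$
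The maximal ideal is generated by the $r$ elements $T_i$ (for $i=\tau(i)$) and $T_i\pm T_{\tau(i)}$ (for $i<\tau(i)$). If $U$ is one of them, there is $g\in\Z[X]$ such that $Bg(D)C$ is triangular with diagonal $(U,\pm\zeta U)$. Put $Y=g(D)K$. Then $\TT$ contains
$$s=\tr(Y)=(1\pm\zeta)U\qquad\text{and}\qquad2\tr(Y^2)-s^2=(1\mp\zeta)^2U^2=\theta^{\pm2}s^2.$$
Thus $\TT$ contains generators $s_1,\dots,s_r$ of the maximal ideal and, for each $i$, one of the elements $\theta^{\pm2}s_i^2$. It therefore contains $W s_1^{n_1}\cdots s_r^{n_r}$ as soon as some $n_i\geq2|k|$. Being closed, $\TT$ is open.
\end{proof}

Let $Z\subset R$ be the closed subring generated by $t$. Let $P'$ and $Q'$ be the closed $Z$-modules generated by $P$ and $Q$.

\begin{lemm}\label{l:invt}
The modules $P'$ and $Q'$ are open.
\end{lemm}

\begin{proof}
By Lemma \ref{l:modt} and the topological Nakayama lemma, $M/P'$ is finitely generated over the Noetherian ring $Z$. Its $t$-power torsion $P''/P'$ is therefore killed by some $t^n$. In particular $P''$ is closed. It is also \emph{saturated}, in the sense that $tx\in P''$ implies $x\in P''$. Define $Q''$ in the same way. Then $(P'',Q'')$ is a Jordan pair, stable under $\gamma$. It is enough to prove that $P''=M$ and $Q''=M'$. Indeed $M/P'$ is then killed by $t^n$ and finite modulo $t$, hence finite, and likewise for $Q'$.

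$\bullet$ \emph{Separating the rows.} The element $\gamma$ acts on the two rows of $M$ by right multiplication by $(1+t)(1+D)$ and $1+D$. The eigenvalues of $1+D$ are $1$ and $1+\nu t$. As $1\pm\nu$ are units, each difference between an eigenvalue of the first matrix and an eigenvalue of the second one lies in $tZ^\times$. So the resultant of the two characteristic polynomials is a power of $t$ times a unit of $Z$. Consequently some polynomial in $\gamma$ over $Z$ acts on $M$ as a power of $t$ times the projection on the first row. The same holds for $\gamma^{-1}$ and the columns of $M'$. By saturation,
$$P''=\varepsilon_1P_1\oplus\varepsilon_2P_2,\qquad Q''=Q_1\varepsilon_1^*\oplus Q_2\varepsilon_2^*,$$
where the $P_i$ (rows) and the $Q_i$ (columns) are closed, saturated, $D$-stable $Z$-submodules of $R^b$. We have $f_1^*\in P_1$, $\eta\in P_2$, $\xi\in Q_1$ and $f_b\in Q_2$. For $i\neq j$, rows $\phi,\phi'$ and columns $v,v'$, one has
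\begin{equation}\label{e:cross}
\{\varepsilon_i\phi,\,v\varepsilon_j^*,\,\varepsilon_j\phi'\}=(\phi v)\,\varepsilon_i\phi',\qquad
\{v\varepsilon_i^*,\,\varepsilon_i\phi,\,v'\varepsilon_j^*\}=(\phi v')\,v\varepsilon_j^*.
\end{equation}

$\bullet$ \emph{The first row.} Each $f_j^*$ belongs to $f_1^*Z[D]$. Apply Lemma \ref{l:words} to the Jordan pair $(P_1,Q_1)$ and to its elements $f_1^*$ and $\xi$. We find that $P_1$ contains all rows with entries in $Z[\xi_1,\dots,\xi_b]=Z[T_1,\dots,T_r,\theta t]$. By saturation it contains all rows with entries in $W[t,T_1,\dots,T_r]$. This ring is dense in $R$, so $P_1=R^b$.

$\bullet$ \emph{The second row.} Let $I$ be the ideal generated by the $\eta D^j\xi$, $j\geq0$. By \eqref{e:cross}, $P_2\supset IR^b$. Consider a point where $t\neq0$. There $\xi\neq0$, since $\xi_b-\xi_1=\theta t$. So the span of the $D^j\xi$ contains an eigenvector of $D$, that is, it contains $f_1$ or $f_1-\nu tf_2$. The values of $\eta$ on these vectors are $t$ and $t(1-\nu\eta_2)$, which are nonzero because $1-\nu\eta_2\in R^\times$. Hence $I$ vanishes at no such point, and so $I$ contains a power of $t$. By saturation $P_2=R^b$.

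$\bullet$ \emph{The columns.} The module $Q_2$ contains all the $f_j=D^{b-j}f_b$. The second formula of \eqref{e:cross}, with $i=2$ and $v'=\xi$, gives $Q_1\supset(\xi_1,\dots,\xi_b)R^b\supset tR^b$. Hence $Q_1=R^b$. The same formula with $i=1$, $\phi=f_b^*$ and $v'=f_b$ gives $Q_2=R^b$.
\end{proof}

\begin{prop}\label{p:open}
The groups $P$ and $Q$ are open.
\end{prop}

\begin{proof}
By Lemma \ref{l:invt}, $P$ and $Q$ are spanning. The trace ring $\TT$ of $(P,Q)$ contains the trace of $x\mapsto\gamma_+x\gamma_-^{-1}$, which is
$$(2+t)(b+\nu t)=2b+(b+2\nu)t+\nu t^2.$$
Since $b+2\nu\in\Z_p^\times$, the element $t$ is a power series over $\Z_p$ in $(b+2\nu)t+\nu t^2$. Thus $Z\subset\TT$. By multilinearity and continuity, $\TT$ then contains the trace of every product of operators $L(x,y)$ with $x\in P'$ and $y\in Q'$.

Choose $n$ with $J^nM\subset P'$ and $J^nM'\subset Q'$. By \eqref{e:L}, for $s_1,\dots,s_8\in J^n$ the operator $z\mapsto s_1\cdots s_8\,E_{12}E_{21}\,z\,E_{12}E_{21}$ is such a product. Its trace is $s_1\cdots s_8$. So $J^{8n}\subset\TT$, and Proposition \ref{p:trace} applies.
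\end{proof}

We can now drop the regularity of the ring.

\begin{theo}\label{t:sharp}
Let $p\geq5$ and $m\geq4$. Let $R$ be as in Theorem \ref{A}, with $e\leq m-2$. Then there is a representation $G_S\to\GL_m(R)$ with large image.
\end{theo}

\begin{proof}
By Cohen's theorem there is a surjection $W(k)[[X_1,\dots,X_b]]\to R$ sending the $X_i$ to generators of $J$. Its kernel contains an element $p-g$ with $g\in(X_1,\dots,X_b)$. So $R$ is a quotient of $W(k)[[X_1,\dots,X_b]]/(p-g)$, which is regular of dimension $b$. For this last ring, combine Proposition \ref{p:open}, Lemma \ref{l:large}$(i)$ and Theorem \ref{t:lift}$(i)$.
\end{proof}

\subsection{All primes and all rings}

Let $A$, $d$ and $m$ be as in Theorem \ref{C}. Choose $x_1,\dots,x_d\in J$ lifting a basis of $J/J^2$. For $n\geq1$, the words of length at least $n$ in the $x_i$ generate $J^n$ as a closed additive group.

\smallskip

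$\bullet$ Put $\ell=2d+9$. Since $m\geq4(2\ell+2)$, we can write $m=r_1+r_2+r_3+r_4$ with all $r_i\geq2\ell+2$. Let $V_i=\Z_p[X]/(X-1)^{r_i}$, and let $\gamma$ be multiplication by $X$ on $V_1\oplus\dots\oplus V_4$. Any $r_i$ consecutive powers $X^n$, $n\in\Z$, form a basis of $V_i$.

$\bullet$ In $V_i$ one has $(X-1)^{r_i-1}=X^{-\ell}(X-1)^{r_i-1}$, and $r_i-1-\ell>\ell$. So this element and the $X^n$ with $|n|\leq\ell$ are part of a basis. Choose a linear form $\psi_i$ on $V_i$ such that
$$\psi_i(1)=1,\qquad\psi_i(X^n)=0\ \text{ for }0<|n|\leq\ell,\qquad\psi_i\big((X-1)^{r_i-1}\big)=1.$$
The last condition makes the pairing $(v,v')\mapsto\psi_i(vv')$ perfect, since every nonzero ideal of $V_i/p$ contains $(X-1)^{r_i-1}$.

$\bullet$ For $n,n'\in\Z$, let $E_{ij}^{n,n'}$ be the map $V_j\to V_i$, $v\mapsto\psi_j(X^{-n'}v)X^n$, extended by zero on the other summands. Conjugation by $\gamma$ adds $1$ to both upper indices. Two such maps have product zero if their inner lower indices differ, and
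\begin{equation}\label{e:prod}
E_{ij}^{n,n'}E_{jj'}^{q,q'}=\begin{cases}E_{ij'}^{n,q'}&\text{if }q=n',\\0&\text{if }0<|q-n'|\leq\ell.\end{cases}
\end{equation}

$\bullet$ Extend scalars to $A$, and put
$$N=E_{34}^{0,1}+E_{34}^{3,3}+E_{12}^{5,5}+E_{23}^{7,7}+\sum_{i=1}^dx_i\,E_{41}^{7+2i,\,7+2i},\qquad N_j=\gamma^jN\gamma^{-j}.$$
The upper indices in $N_0,N_1,N_2$ lie between $0$ and $\ell$. So \eqref{e:prod} gives, for $i,j\in\{0,1,2\}$,
\begin{equation}\label{e:NN}
N_2N_0=E_{13}^{7,7},\qquad N_iN_j=0\ \text{ if }(i,j)\neq(2,0).
\end{equation}

Take $V_1\oplus V_3$ and $V_2\oplus V_4$ as the two blocks. Then $N$ is the sum of its two off-diagonal blocks $B$ and $C$. The triple $(\gamma,B,C)$ is admissible: list $V_1,V_2,V_3,V_4$ in this order, each with the basis of decreasing powers of $X-1$. Since $N^2=0$, one has $u(B)l(C)=1+N$, and $c=\sigma(1+N)$ satisfies $c^2=1$.

\begin{theo}\label{t:all}
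The closed group $G$ generated by $\gamma$ and $c$ contains $1+J^{8m}E_{ij}$ for all $i\neq j$. Consequently Theorem \ref{C} holds.
\end{theo}

\begin{proof}
The second assertion follows from the first one and Theorem \ref{t:lift}$(ii)$.

$\bullet$ \emph{A first transvection.} Put $c_j=\gamma^jc\gamma^{-j}=\sigma(1+N_j)$. By \eqref{e:NN}, $c_1c_2=1+Y$ and $c_1c_0=1+Y'$, where $Y=N_2-N_1$ and $Y'=N_0-N_1$. Moreover $Y^2=Y'^2=Y'Y=0$. Hence
$$(1+Y)(1+Y')(1+Y)^{-1}(1+Y')^{-1}=1+YY'=1+E_{13}^{7,7}.$$
After conjugation by a power of $\gamma$, we get $1+E_{13}^{0,0}\in G$.

$\bullet$ \emph{Propagation.} Now let $Y=sE_{ij}^{n,n'}$, with $s\in A$, be such that $Y^2=0$ and $1+Y\in G$. Then $G$ contains $c(1+Y)c=1\pm(1-N)Y(1+N)$. Multiplying by $1\mp Y$, on the left or on the right, we see that
\begin{equation}\label{e:rule}
NY=0\ \Longrightarrow\ 1+YN\in G,\qquad\quad YN=0\ \Longrightarrow\ 1+NY\in G.
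\end{equation}
For $i,j\in\{1,2,3,4\}$ put $I_{ij}=\{s\in A:\ 1+sE_{ij}^{n,n+1}\in G\}$. This is a closed additive group, independent of $n$. By \eqref{e:rule} with $Y=E_{13}^{0,0}$, we have $1\in I_{14}$.

Let $xE_{jj'}^{n,n}$ be any term of $N$ other than the first one; thus $n$ is odd and $n\geq3$. In $N$, all the second upper indices are odd, and all the first upper indices are odd or zero. So \eqref{e:rule} applies to $sE_{ij}^{n-1,n}$ and to $sE_{j'i}^{n,n+1}$, and gives for every $i$
$$I_{ij}\,x\subset I_{ij'},\qquad x\,I_{j'i}\subset I_{ji}.$$
The first inclusion yields $I_{14}x_q\subset I_{11}\subset I_{12}\subset I_{13}\subset I_{14}$ for $1\leq q\leq d$. Hence each $I_{1j}$ contains all nonempty words in the $x_q$, and so contains $J$. The second one yields $x_qI_{1j}\subset I_{4j}\subset I_{3j}\subset I_{2j}$. Therefore $J^2\subset I_{ij}$ for all $i,j$.

$\bullet$ \emph{Conclusion.} Let $i\neq j$ and $n<n'$. Then $1+J^{2(n'-n)}E_{ij}^{n,n'}\subset G$. This follows by induction on $n'-n$ from the commutator relation
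$$[\,1+sE_{ij'}^{n,n+1},\,1+s'E_{j'j}^{n+1,n'}\,]=1+ss'E_{ij}^{n,n'}\qquad(j'\neq i,j).$$
The $E_{ij}^{n,n'}$ with $-m\leq n<0\leq n'<m$ span $\mathrm{Hom}(V_j,V_i)$ over $\Z_p$, because the pairing defined by $\psi_j$ is perfect. So $G$ contains $1+J^{4m}\mathrm{Hom}(V_j,V_i)$ for $i\neq j$, and Lemma \ref{l:large}$(i)$ ends the proof.
\end{proof}

\subsection{Discrete valuation rings}

\begin{theo}\label{t:dvr}
Let $R$ be a complete discrete valuation ring with finite residue field of characteristic $p$. For every $m\geq2$ there is a representation $G_S\to\GL_m(R)$ with large image.
\end{theo}

\begin{proof}
Let $F$ be the fraction field of $R$. Choose $\lambda_1,\dots,\lambda_m\in1+J$ algebraically independent over the prime field. If $F$ has characteristic $2$, we ask moreover that $\lambda_1\lambda_2$ is not a square. This is possible because nonempty open subsets of $F$ are uncountable. Take $a=1$ and
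$$\gamma=\diag(\lambda_1,\dots,\lambda_m),\qquad B=(1,\dots,1),\qquad C={}^t(z_2,\dots,z_m),$$
where $z\in J^{m-1}$ will be chosen below. This triple is admissible. Put $c=\sigma u(B)l(C)u(B)$. Then
$$c=1+v\phi,\qquad v={}^t\big(-2-\textstyle\sum z_i,\,z_2,\dots,z_m\big),\qquad\phi=(1,\dots,1),$$
and $c^2=1$ because $\phi v=-2$. By Theorem \ref{t:lift}$(ii)$, it suffices to find $z$ such that the closed group $G$ generated by $\gamma$ and $c$ is large. We take $z$ in the nonempty open set $\mathcal U$ where no coordinate of $v$ vanishes. Then no entry of $c$ vanishes, the diagonal entries being units.

$\bullet$ \emph{Zariski density.} Let $\mathbf G$ be the identity component of the Zariski closure of $G$ over $\overline F$. It contains the diagonal torus, as the $\lambda_i$ are multiplicatively independent. So a nonzero $\mathbf G$-stable subspace $V$ is a coordinate subspace, and the same is true of $cV$. But $cV$ contains a column of $c$, hence is the whole space. Thus $\mathbf G$ is irreducible, hence reductive. A connected reductive subgroup of $\GL_m$ containing the diagonal torus is block diagonal, up to a permutation of the basis. Therefore $\mathbf G=\GL_m$.

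$\bullet$ \emph{The field of traces.} Apply Theorem \ref{t:pink} to the image of $G$ in $\PGL_m(F)$. The field $F_0$ contains $\tr(g)\tr(g^{-1})=1+\tr\mathrm{Ad}(g)$ for all $g\in G$. In particular it contains the closed subfield $F_1$ generated by $\tr(\gamma)\tr(\gamma^{-1})$, and the element
$$\varphi(z)=\tr(\gamma c)\tr(c\gamma^{-1}).$$
As $\tr(\gamma)\tr(\gamma^{-1})$ is transcendental over the prime field, $F_1$ is a local field and $F/F_1$ is finite. This extension is simple (in characteristic $p$, because $[F_1:F_1^p]=p$), so it has finitely many intermediate fields. The union of the proper ones has empty interior in $F$.

The function $\varphi$ is the product of two affine functions of $z$, with linear parts $\sum(\lambda_i-\lambda_1)z_i$ and $\sum(\lambda_i^{-1}-\lambda_1^{-1})z_i$. These are nonzero, and not proportional if $m\geq3$. Hence, unless $m=2$ and $F$ has characteristic $2$, the differential of $\varphi$ is not identically zero. Then $\varphi(\mathcal U)$ has nonempty interior, and we can choose $z$ with $F_1(\varphi(z))=F$.

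In the remaining case, $\tr(\gamma)\tr(\gamma^{-1})=(\lambda_1+\lambda_2)^2/\lambda_1\lambda_2$ is not a square, and $\varphi(z)$ is this element times $1+z^2$. Choose a nonzero $z\in J$ with $F=F_1(z)$. Then $F_1(\varphi(z))=F_1(z^2)$ strictly contains $F^2$, so it equals $F$.

$\bullet$ For this choice of $z$ we have $F_0=F$. Let $G'\subset\SL_m(R)$ be the closure of $[G,G]$. By Theorem \ref{t:pink}, $G'\mu_m(F)$ contains an open subgroup of $\SL_m(F)$. Since $\mu_m(F)$ is finite, $G'$ is open.
\end{proof}

\begin{rema}\label{r:Zp}
Here $\det\gamma$ has infinite order. So for $R=\Z_p$ the image is open in $\GL_m(\Z_p)$.
\end{rema}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{l:large}$(ii)$, we need a representation with large image. If $e\leq1$, then $R$ is a quotient of a complete discrete valuation ring, as in the proof of Theorem \ref{t:sharp}. So $(iii)$ follows from Theorem \ref{t:dvr}. Case $(i)$ follows from Theorem \ref{t:sharp} if $m\geq4$, and from $(iii)$ otherwise. Case $(ii)$ follows from Theorem \ref{C}, since $d\leq e\,[k:\F_p]$.
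\end{proof}

\subsection{Optimality}\label{s:opt}

Let $\rho$ be as in Theorem \ref{B}. By the Kronecker--Weber theorem, the diagonal characters of $\bar\rho$ are powers of $\omega$. By Proposition \ref{p:coh}, $H^2(G_S,\chi/\chi')=0$ for any two of them. For such a character $\chi$, let $m_\chi$ be the number of diagonal characters, counted with multiplicity, whose parity is opposite to that of $\chi$.

\begin{prop}\label{p:upper}
If $\chi$ is a subrepresentation or a quotient of $\bar\rho$, then $\dim R\leq m_\chi$.
\end{prop}

\begin{proof}
Replacing $\rho$ by its dual if necessary, we may assume that $\chi$ is a quotient. This affects neither largeness nor the vanishing of the groups $H^2$ above. Put $R'=R[[X]]$, with maximal ideal $J'$. Let $\Psi:G_S\to R'^\times$ be the product of the Teichm\"uller lift of $\chi^{-1}$ and of the character which sends a generator of the Galois group of the cyclotomic $\Z_p$-extension to $1+X$. Let $V=R'^m$, with the action $\rho\otimes\Psi$. Let $V_0\subset V$ be the submodule generated by the $(g-1)v$. By the assumption on $\chi$, $V/V_0\neq0$.

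$\bullet$ \emph{The support of $V/V_0$ is $\{J'\}$.} At a prime of $R'$ lying over a non-maximal prime of $R$, the representation $\rho$ is absolutely irreducible since its image is large. So the coinvariants vanish there. The only other prime different from $J'$ is $JR'$. At this prime some element of $\ker\bar\rho$ acts by a scalar different from $1$, and the coinvariants vanish again.

$\bullet$ \emph{The module $V_0$ is generated by $m+m_\chi$ elements.} Let $\overline V{}^*$ be the $k$-dual of $V/J'V$. To an $R'$-linear map $\mu:V_0\to k$ we attach the function
$$z_\mu:G_S\to\overline V{}^*,\qquad z_\mu(g)(\bar v)=\mu\big((g^{-1}-1)v\big).$$
It is well defined and continuous. The identity $(gg')^{-1}-1=(g'^{-1}-1)g^{-1}+(g^{-1}-1)$ shows that it is a cocycle. The map $\mu\mapsto z_\mu$ is $k$-linear and injective. The constituents of $\overline V{}^*$ are the $\chi/\chi'$, so $H^2(G_S,\overline V{}^*)=0$. Proposition \ref{p:coh}$(i)$ now gives $\dim_kV_0/J'V_0\leq m+m_\chi$.

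$\bullet$ Thus $V/V_0$ is the cokernel of a matrix of size $m\times(m+m_\chi)$, whose maximal minors generate a $J'$-primary ideal. For a matrix of this size over a Noetherian ring, every prime minimal over the ideal of maximal minors has height at most $m_\chi+1$ \cite{EN}. Hence $\dim R+1=\dim R'\leq m_\chi+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\chi$ be a one-dimensional subrepresentation of $\bar\rho$. By Proposition \ref{p:upper}, it suffices to exclude $m_\chi=m-1$. In that case $\chi$ has multiplicity one, and every other diagonal character $\chi'$ satisfies $m_{\chi'}=1<\dim R$. So no such $\chi'$ is a quotient of $\bar\rho$. Therefore $\chi$ is a quotient as well as a subrepresentation, hence a direct summand. But its complement has a quotient $\chi'\neq\chi$, a contradiction.
\end{proof}

\begin{rema}
If the two eigenspaces of complex conjugation have ranks differing by at most $1$, Proposition \ref{p:upper} gives $\dim R\leq\lceil m/2\rceil$. So for $m\geq6$ the bound of Theorem \ref{B} is attained only by representations which are not odd in the sense of \cite{LM}. This explains the choice $a=2$ in \S4.1.
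\end{rema}

\end{document}
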